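\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Escape rates on non-conformal repellers]{Escape rates for Gibbs measures on non-conformal repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic escape rate of a Gibbs measure through a shrinking ball at every point of a smooth expanding repeller, assuming neither conformality nor any bound on the measure of annuli. It is enough that the map be $C^s$, with $s$ larger than the ratio of the extreme Lyapunov exponents. We show that this threshold cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a map preserves a probability measure $\mu$, and that each orbit is discarded when it first enters a set $U$. The escape rate is the exponential rate at which the remaining mass decays. For the doubling map, Bunimovich and Yurchenko \cite{BY} found that as $U$ shrinks to a point this rate is asymptotic to $\mu(U)$, with a correcting factor if the point is periodic. Keller and Liverani \cite{KL} derived such formulae from perturbation theory. Ferguson and Pollicott \cite[Theorem 1.1]{FP} gave the formula for balls and Gibbs measures on conformal repellers. Later work on error terms, hitting times and weaker forms of mixing includes \cite{BDT,DHY,FFT,HY}.

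To pass from symbolic holes to balls one must show that little mass lies near the boundary of a ball. In \cite{FP} this is deduced from the doubling property by a theorem of Buckley \cite{Buc}, which however concerns length spaces. Pollicott and Urba\'nski \cite{PolU} returned to this point. They proved the formula for conformal graph directed systems under a thin boundary hypothesis, which they removed for finite systems that are one-dimensional or geometrically irreducible. Huang, Li and Velani \cite{HLV} obtained a power bound on the measure of annuli for $C^{1+\alpha}$ self-conformal sets with the open set condition. A monograph on arbitrary balls, which we have not seen, is announced in \cite{DTUZ}. Less is known without conformality. Bedford--McMullen carpets with holes are studied in \cite{FJR}, and for general repellers Pawelec, Urba\'nski and Zdunik \cite{PUZ} control annuli after discarding an exceptional set of radii.

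In this paper we treat arbitrary repellers, at every centre and along all radii. The formula always holds for $C^\infty$ maps, and in finite smoothness there is a threshold determined by the Lyapunov exponents.

Let $\mathcal M$ be a smooth Riemannian manifold, $f:\mathcal M\to\mathcal M$ a $C^1$ map, and $J=f(J)$ a compact set with more than one point. We call $(J,f)$ a \emph{repeller} if
\begin{enumerate}
\item for some $c>0$ and $\lambda>1$ we have $\|df^n_xv\|\geq c\lambda^n\|v\|$ whenever $x\in J$, $v\in T_x\mathcal M$ and $n\geq1$;
\item $f|_J$ is topologically mixing;
\item $J$ has a neighbourhood in which the only complete forward orbits are those of points of $J$.
\end{enumerate}
It is \emph{conformal} if $df_x$ is a multiple of an isometry for each $x\in J$.

Let $\phi:J\to\mathbb R$ be H\"older continuous, with pressure $P(\phi)$ and equilibrium state $\mu$, and write $\phi^n=\sum_{i<n}\phi\circ f^i$. The largest and smallest Lyapunov exponents of $\mu$ are
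\[
\chi^+=\lim_{n\to\infty}\frac1n\int\log\|df^n\|\,d\mu,\qquad
\chi^-=-\lim_{n\to\infty}\frac1n\int\log\|(df^n)^{-1}\|\,d\mu ,
\]
and we set $\kappa(\mu)=\chi^+/\chi^-\in[1,\infty)$. If $s=k+\alpha$ with $k$ an integer and $0<\alpha<1$, then $C^s$ means $C^k$ with locally $\alpha$-H\"older derivatives of order $k$. For a Borel set $U\subset J$ put
\[
S_k(U)=\{x\in J: f^i(x)\notin U,\ 0\leq i<k\},\qquad
r_\mu(U)=-\limsup_{k\to\infty}\frac1k\log\mu(S_k(U)).
\]
Our holes are the balls $B(z,\epsilon)=\{x\in J:d(x,z)<\epsilon\}$. If $z$ has prime period $p$, let $h$ be the local inverse of $f^p$ fixing $z$, and for small $\epsilon$ put
\[
\widehat B(z,\epsilon)=\bigcup_{j\geq0}h^j(B(z,\epsilon)).
\]
If $\|(df_z^p)^{-1}\|<1$ then $\widehat B(z,\epsilon)=B(z,\epsilon)$ for small $\epsilon$. This is always so when the repeller is conformal or the metric is adapted to $f$.

\begin{thm}\label{main}
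Let $(J,f)$ be a repeller and $\mu$ the equilibrium state of a H\"older function $\phi$. Suppose that $f$ is $C^s$ for some $s>\kappa(\mu)$, and let $z\in J$.
\begin{enumerate}[(i)]
\item If $z$ is not periodic, then
\[
\lim_{\epsilon\to0}\frac{r_\mu(B(z,\epsilon))}{\mu(B(z,\epsilon))}=1 .
\]
\item If $z$ has prime period $p$, then
\[
\lim_{\epsilon\to0}\frac{r_\mu(B(z,\epsilon))}{\mu(\widehat B(z,\epsilon))}=1-e^{\phi^p(z)-pP(\phi)} .
\]
\end{enumerate}
Moreover, there are $\gamma>0$ and $0<\theta<1$ such that the error in (ii) is $O(\epsilon^\gamma)$, while the error in (i) is $O(\epsilon^\gamma+\theta^\tau)$ uniformly in $z$. Here $\tau$ is the least $k\geq1$ for which $f^k(B(z,\epsilon))$ meets $B(z,\epsilon)$.
\end{thm}

The hypothesis holds for every $\phi$ if $f$ is $C^\infty$, or if $f$ is $C^{1+\alpha}$ and conformal. Theorem \ref{main} comes from a finer estimate, which is uniform in the centre and in time.

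\begin{thm}\label{uniform}
Under the hypotheses of Theorem \ref{main} there are $A,C,\epsilon_0>0$ with the following property. For $z\in J$ and $0<\epsilon<\epsilon_0$ put $B=B(z,\epsilon)$, $L=\lceil A\log(1/\epsilon)\rceil$ and
\[
q(B)=\mu\{x\in B: f^i(x)\notin B,\ 1\leq i\leq L\}.
\]
Then for all $k\geq0$,
\[
|\log\mu(S_k(B))+kq(B)|\leq CL\mu(B)\,(1+k\mu(B)).
\]
In particular $|r_\mu(B)-q(B)|\leq CL\mu(B)^2$.
\end{thm}

The order of the last error term is optimal (see \S\ref{cantor}). The two theorems also give the exponential hitting time law at every non-periodic point, with no exceptional radii. The geometric input for both is the following.

\begin{thm}\label{annuli}
Under the hypotheses of Theorem \ref{main} there are $C,\gamma,\epsilon_0>0$ such that
\[
\mu\{x\in J:|d(x,z)-\epsilon|\leq\delta\}\leq C\delta^\gamma
\]
for all $z\in J$, $0<\epsilon<\epsilon_0$ and $\delta>0$.
\end{thm}

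Our last result shows that the smoothness hypothesis is needed for the escape rate formula itself.

\begin{thm}\label{sharp}
For each $\kappa\geq1$ there is a repeller $(J,f)$ in the Euclidean plane, whose measure of maximal entropy $\mu$ has $\kappa(\mu)=\kappa$, such that:
\begin{enumerate}[(i)]
\item if $\kappa>1$ then $f$ is $C^s$ for every $s<\kappa$, and if $\kappa=1$ then $f$ is $C^1$ and conformal;
\item the ratio $r_\mu(B(z,\epsilon))/\mu(B(z,\epsilon))$ has no limit as $\epsilon\to0$, both at a fixed point $z$ with $df_z=5\,\mathrm{Id}$ and at a non-periodic point $z$.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{FP} is stated for $C^1$ maps that are conformal on $J$. The case $\kappa=1$ shows that, with conformality defined as above, that statement needs more regularity. Theorem \ref{main} shows that $C^{1+\alpha}$ is enough. We do not settle the borderline case $s=\kappa(\mu)>1$.
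\end{remark}

To prove Theorem \ref{annuli} we pull the function $d(z,\cdot)^2-\epsilon^2$ back along inverse branches, and measure its restriction to $J$ by the least $C^s$ norm of an extension. While the function is small on $J$ compared with this norm, the norm decays at least like $e^{-s\chi^-n}$. Its derivative along $J$, however, decays no faster than $e^{-\chi^+n}$. So at a positive proportion of times the function is not small on $J$, and at each such time a definite fraction of the mass is separated from the sphere. This last step is a porosity argument of the kind used for self-similar measures in \cite{KLW}. The use of high derivatives to offset distortion is in the spirit of Yomdin \cite{Yom}.

Section 2 contains examples. In Section 3 we bound the measure of sublevel sets of smooth functions, and in Section 4 we deduce Theorem \ref{annuli}. Section 5 treats holes in subshifts of finite type. Theorems \ref{main} and \ref{uniform} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

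\section{Examples}

\subsection{Self-affine sets}
Let $T_1,\dots,T_m$, $m\geq2$, be invertible affine contractions of $\mathbb R^d$ with attractor $J$, and suppose that the sets $T_i(J)$ are disjoint. Then $J$ is a repeller for a smooth map equal to $T_i^{-1}$ near $T_i(J)$. Let $\mu$ be the Bernoulli measure with positive weights $p_1,\dots,p_m$. By Theorem \ref{main}, the ratio $r_\mu(B(z,\epsilon))/\mu(B(z,\epsilon))$ tends to $1$ at every non-periodic point, and to $1-p_i$ at the fixed point of $T_i$. No further condition on the linear parts is required.

\subsection{Toral endomorphisms}
Let $f$ be the map of $\mathbb T^2$ induced by $M=\left(\begin{smallmatrix}2&5\\0&2\end{smallmatrix}\right)$, let $\mu$ be Haar measure, and let $\mathbb D$ be the unit disc. Since $\|M^{-1}\|>1$, Theorem \ref{main} gives
\[
\lim_{\epsilon\to0}\frac{r_\mu(B(0,\epsilon))}{\mu(B(0,\epsilon))}
=\frac34\cdot\frac{\mathrm{area}\big(\bigcup_{j\geq0}M^{-j}\mathbb D\big)}{\mathrm{area}(\mathbb D)}>\frac34 .
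\]
Thus $\widehat B$ cannot in general be replaced by $B$. A similar dependence on the metric occurs for the extremal index of toral automorphisms \cite{CFFHN}.

\subsection{A linear Cantor set}\label{cantor}
Give $J=\{\sum_{n\geq0}x_n5^{-n}:x_n\in\{0,1\}\}$ the $(\frac12,\frac12)$ Bernoulli measure. The cylinder $B=[0^{n-1}1]$ is a ball of radius $2\cdot5^{-n}$ and measure $u=2^{-n}$. Its defining word does not overlap itself, so the numbers $m_k=\mu(S_k(B))$ satisfy
\[
1-m_{k+1}/m_k=u\,m_{k-n+1}/m_k\qquad(k\geq n).
\]
The right side is at least $u$. Substituting this back, it is at least $u(1-u)^{1-n}$ for large $k$. Hence $r_\mu(B)\geq u+(n-1)u^2$, whereas $q(B)\leq u$. So the order $L\mu(B)^2$ in Theorem \ref{uniform} is attained.

\section{Gibbs measures of sublevel sets}

The letters $C$ and $c$ denote positive constants whose values may vary. We use the following standard properties of repellers and their equilibrium states; see \cite[Chapter 1]{Bow}, \cite[Chapters 4--6]{PrzU} and, for (\ref{ld}), \cite{You}. Here $0<\theta<1$ is a constant.

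\begin{enumerate}[(F1)]
\item For $x\in J$ and $n\geq1$, the inverse branch of $f^n$ taking $f^n(x)$ to $x$ is defined on a ball in $\mathcal M$ about $f^n(x)$ whose radius is independent of $x$ and $n$. It is as smooth as $f$, has derivative of norm at most $C\theta^n$, and maps points of $J$ into $J$. Every non-empty open subset of $J$ is mapped onto $J$ by some iterate.

\item There is a H\"older function $\varphi$ on $J$, cohomologous to $\phi-P(\phi)$, such that $e^{\varphi^n}\leq C\theta^n$ and $\mu(f^nY)=\int_Ye^{-\varphi^n}d\mu$ whenever $f^n$ is injective on the Borel set $Y$.

\item There are Markov partitions $\{R_i\}$ of arbitrarily small diameter, each $R_i$ being the closure of its interior in $J$. Such a partition gives a mixing one-sided subshift of finite type $(\Sigma,\sigma)$ and a semi-conjugacy $\Pi:\Sigma\to J$. We have $\Pi[i]=R_i$ and $\operatorname{diam}\Pi[w]\leq C\theta^{|w|}$, where $[w]$ is the cylinder of the word $w$.

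\item We have $\mu=\Pi_*\nu$, where $\nu$ is the Gibbs measure of $\phi\circ\Pi$. It satisfies $\nu[wi]\geq c\,\nu[w]$ for every admissible word $wi$. If $X$ is a union of cylinders of length $l$, $Y$ is a Borel set and $j\geq l$, then
\begin{equation}\label{mixing}
|\nu(X\cap\sigma^{-j}Y)-\nu(X)\nu(Y)|\leq C_1\theta^{j-l}\nu(X)\nu(Y).
\end{equation}
If $\xi$ is locally constant and $\beta<\int\xi\,d\nu$, then its Birkhoff sums satisfy
\begin{equation}\label{ld}
\nu\{\xi^n<\beta n\}\leq Ce^{-cn}.
\end{equation}
\end{enumerate}

Let $\Lambda\geq2$ be a Lipschitz constant for $f|_J$ and put $K=K(\epsilon)=\lfloor\log(1/\epsilon)/(2\log\Lambda)\rfloor$. Then
\begin{equation}\label{follow}
f^k(B(z,\epsilon))\subset B(f^k(z),\sqrt\epsilon)\qquad(0\leq k\leq K).
\end{equation}

\begin{lemma}\label{balls}
There is $\gamma_0>0$ such that, for all small $\epsilon$, every ball $B=B(z,\epsilon)$ with $z\in J$ satisfies $\epsilon^{1/\gamma_0}\leq\mu(B)\leq\epsilon^{\gamma_0}$. Moreover, for all $k\geq0$ and all Borel sets $Y\subset J$,
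\[
\mu(B\cap f^{-k}Y)\leq C\theta^{\min(k,K)}\mu(Y).
\]
\end{lemma}

\begin{proof}
By (\ref{follow}), $f^K$ is injective on $B$, so (F2) gives the last inequality for $k\leq K$. For $k>K$, apply the case $k=K$ to $J\cap f^{-(k-K)}Y$. Taking $Y=J$ gives the upper bound on $\mu(B)$. The lower bound follows from (F4), because $B$ contains the image of a cylinder of length $O(\log(1/\epsilon))$.
\end{proof}

For the rest of this section and in the next, $f$ is $C^s$ with $s>\kappa(\mu)$. After decreasing $s$ we may assume that $s=k+\alpha$, with $k\geq1$ an integer and $0<\alpha<1$.

\subsection{Tangent spaces to the repeller}
We use the $C^s$ analogue of the Zariski tangent space. For $x\in J$, let $T_xJ$ be the intersection of the kernels of $dF_x$, taken over all $C^s$ functions $F$ that are defined near $x$ and vanish on $J$ near $x$. For any $C^1$ function $F$, let $|dF|_J(x)$ be the norm of the restriction of $dF_x$ to $T_xJ$.

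\begin{lemma}\label{tangent}
The spaces $T_xJ$ have constant dimension, depend continuously on $x$, and satisfy $df_x(T_xJ)=T_{f(x)}J$. There is $\epsilon_1>0$ such that the function $F_z=d(z,\cdot)^2$ satisfies
\[
|dF_z|_J(x)\geq d(x,z)\qquad\text{whenever }x,z\in J\text{ and }d(x,z)<\epsilon_1.
\]
\end{lemma}

\begin{proof}
By (F1), $f$ is a local $C^s$ diffeomorphism taking the germ of $J$ at $x$ to the germ of $J$ at $f(x)$. This gives the invariance.

Suppose that $\dim T_xJ$ is minimal. Choose $F_1,\dots,F_e$, vanishing on $J$ near $x$, whose differentials at $x$ are independent and have common kernel $T_xJ$. For $y\in J$ near $x$, the common kernel of the differentials at $y$ has the same dimension and contains $T_yJ$. By minimality it equals $T_yJ$. Thus the set where the dimension is minimal is open in $J$, and $T_yJ$ varies continuously there. This set is also forward invariant, so by (F1) it is all of $J$.

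The gradient of $F_z$ at $x$ is $-2\exp_x^{-1}(z)$. If the last assertion failed, we could find $x_n\neq z_n$ in $J$, both tending to a point $y$, such that the unit vectors $v_n=\exp_{x_n}^{-1}(z_n)/d(x_n,z_n)$ converge to some $v$ and have orthogonal projections to $T_{x_n}J$ of length less than $\frac12$. For every $C^s$ function $F$ vanishing on $J$ near $y$,
\[
0=F(z_n)-F(x_n)=d(x_n,z_n)\big(dF_y(v)+o(1)\big).
\]
So the unit vector $v$ lies in $T_yJ$, which contradicts continuity.
\end{proof}

\subsection{An inequality of Lasota--Yorke type}
Replacing $f$ by $f^N$ and $\phi$ by $\phi^N$ changes neither $\mu$ nor the spaces $T_xJ$. Since $s\chi^->\chi^+$, we may therefore assume until the end of Section 4 that $\|(df)^{-1}\|\leq\frac1{10}$ on $J$ and that
\begin{equation}\label{drift}
\int\big(-s\log\|(df)^{-1}\|-\log\|df\|\big)\,d\mu>1+\log3 .
\end{equation}

Take a Markov partition of diameter at most $\rho$, where $\rho$ is small. Let $V_i$ be the closed ball in $\mathcal M$ of radius $2\rho$ about a point of $R_i$, identified with a Euclidean ball by normal coordinates. For each admissible pair $ij$, the corresponding inverse branch $h_{ij}$ maps $R_j$ into $R_i$ and $V_j$ into $V_i$. In these coordinates put
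\[
a_{ij}=\sup_{V_j}\|Dh_{ij}\|,\qquad b_{ij}=\inf_{V_j}\|(Dh_{ij})^{-1}\|^{-1},\qquad
\xi(\omega)=\log\frac{b_{\omega_0\omega_1}}{3a_{\omega_0\omega_1}^s}\quad(\omega\in\Sigma).
\]
As $\rho\to0$, both $a_{ij}/\|(df_x)^{-1}\|$ and $b_{ij}\|df_x\|$ tend to $1$, uniformly in $ij$ and $x\in\Pi[ij]$. By (\ref{drift}) we can fix $\rho$ so small that
\[
\beta:=\tfrac12\int\xi\,d\nu>0 .
\]

On $V_i$ we use the norms $\|F\|_{C^k}=\sum_{l\leq k}\sup\|D^lF\|$ and $\|F\|_{C^s}=\|F\|_{C^k}+[D^kF]_\alpha$, where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. We claim that
\begin{equation}\label{LY}
\|F\circ h_{ij}\|_{C^s}\leq a_{ij}^s\|F\|_{C^s}+C_2\|F\|_{C^k}.
\end{equation}
Write $h=h_{ij}$. By the chain rule, $\|F\circ h\|_{C^k}\leq C\|F\|_{C^k}$. Further, $D^k(F\circ h)$ is the sum of $(D^kF\circ h)(Dh,\dots,Dh)$ and of terms in which some $D^lF\circ h$ with $l<k$ has an $\alpha$-H\"older coefficient. As the domains are convex, the latter terms have seminorm at most $C\|F\|_{C^k}$, and the first has seminorm at most $a_{ij}^{\alpha}a_{ij}^k[D^kF]_\alpha+C\|F\|_{C^k}$. This proves (\ref{LY}).

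If $u:R_i\to\mathbb R$ has a $C^s$ extension to $V_i$, define
\[
\|u\|_i=\min\{\|F\|_{C^s}:F\in C^s(V_i),\ F|_{R_i}=u\}.
\]
The minimum exists because closed balls of $C^s(V_i)$ are compact in $C^k(V_i)$, by the Arzel\`a--Ascoli theorem. In our coordinates $u$ is $\|u\|_i$-Lipschitz. Also, \emph{every} $C^s$ extension $F$ of $u$ satisfies
\begin{equation}\label{grad}
|DF_y(v)|\leq\|u\|_i\,\|v\|\qquad(y\in R_i,\ v\in T_yJ).
\end{equation}
Indeed, the difference between $F$ and a minimal extension vanishes on $R_i$. Its differential therefore annihilates $T_yJ$ when $y$ is in the interior of $R_i$ in $J$. By continuity and Lemma \ref{tangent}, it does so for all $y\in R_i$.

The next lemma uses the compactness argument familiar from Ehrling's inequality.

\begin{lemma}\label{contract}
There are $\eta>0$ and $C_0>1$ such that, for all admissible $ij$ and all $u$ as above,
\[
\|u\circ h_{ij}\|_j\leq
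\begin{cases}
3a_{ij}^s\|u\|_i&\text{if }\sup_{R_i}|u|\leq\eta\|u\|_i,\\
3C_0a_{ij}^s\|u\|_i&\text{in all cases.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The second bound follows from (\ref{LY}). For the first, choose $\zeta>0$ with $C_2\zeta\leq\min a_{ij}^s$, and let $Z_i$ be the set of $F_0\in C^s(V_i)$ with $\|F_0\|_{C^s}\leq1$ and $F_0|_{R_i}=0$.

If $\eta$ is small enough, every $F$ with $\|F\|_{C^s}\leq1$ and $\sup_{R_i}|F|\leq\eta$ lies within $C^k$-distance $\zeta$ of an element of $Z_i$. Otherwise we could take counterexamples for a sequence $\eta\to0$, and a subsequence would converge in $C^k$ to an element of $Z_i$.

Now suppose that $\|u\|_i=1$ and $\sup|u|\leq\eta$. Let $F$ be a minimal extension, and choose $F_0\in Z_i$ with $\|F-F_0\|_{C^k}\leq\zeta$. Then $(F-F_0)\circ h_{ij}$ extends $u\circ h_{ij}$ from $R_j$. By (\ref{LY}) its norm is at most $2a_{ij}^s+C_2\zeta\leq3a_{ij}^s$.
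\end{proof}

\subsection{The sublevel estimate}

\begin{prop}\label{sublevel}
There are $C>0$ and $0<\gamma_1<1$ such that for every $i$, every $F\in C^s(V_i)$ with $\|F\|_{C^s}\leq1$ and every $\delta>0$,
\[
\mu\{x\in R_i:|F(x)|\leq\delta,\ |dF|_J(x)\geq\delta^{\gamma_1}\}\leq C\delta^{\gamma_1}.
\]
\end{prop}

\begin{proof}
Distinct elements of the Markov partition overlap in $\mu$-null sets, so we may work with $\nu$ on $[i]$. All constants below are independent of $F$. For $\omega\in[i]$ and $m\geq0$ put
\[
u_m=F\circ h_{\omega_0\omega_1}\circ\dots\circ h_{\omega_{m-1}\omega_m}\big|_{R_{\omega_m}},\qquad M_m=\|u_m\|_{\omega_m}.
\]
These depend only on $\omega_0\cdots\omega_m$, and $u_m(\Pi\sigma^m\omega)=F(\Pi\omega)$. Call the time $m$ \emph{active} if $\sup|u_m|>\eta M_m$.

Fix $\ell$ so that images of cylinders of length $\ell+1$ have diameter at most $\eta/2$ in our coordinates. If $m$ is active then, as $u_m$ is $M_m$-Lipschitz, there is an admissible continuation $v$ of length $\ell$ such that
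\begin{equation}\label{caught}
|F\circ\Pi|>\eta M_m/2\quad\text{on }[\omega_0\cdots\omega_mv].
\end{equation}
Choose one such $v$ for each word $\omega_0\cdots\omega_m$ for which $m$ is active. Say that $\omega$ is \emph{caught} at time $m$ if it continues with this $v$.

Let $\tau_1$ be the first active time, and let $\tau_{j+1}$ be the first active time not less than $\tau_j+\ell$. The set on which $\tau_j<\infty$ and $\omega$ is not caught at $\tau_1,\dots,\tau_{j-1}$ is a disjoint union of cylinders $[\omega_0\cdots\omega_{\tau_j}]$. By (F4), a proportion at least $c_1>0$ of each of them is caught at $\tau_j$. By induction,
\begin{equation}\label{stopping}
\nu\{\omega\in[i]:\tau_j<\infty,\ \omega\text{ is not caught at }\tau_1,\dots,\tau_j\}\leq(1-c_1)^j .
\end{equation}

Let $b=\min b_{jj'}\in(0,1)$, and for large $n$ consider
\[
\Omega_n=\{\omega\in[i]:|F(\Pi\omega)|\leq(be^{-\beta})^n,\ |dF|_J(\Pi\omega)\geq e^{-\beta n/2}\}.
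\]
Let $\omega\in\Omega_n$, and choose a unit vector in $T_{\Pi\omega}J$ at which $|dF|_J(\Pi\omega)$ is attained. Its image under $df^m$ lies in $T_{\Pi\sigma^m\omega}J$ and has length at most $C\prod_{l<m}b_{\omega_l\omega_{l+1}}^{-1}$. So (\ref{grad}) gives
\begin{equation}\label{lower}
M_m\geq c\,e^{-\beta n/2}\prod_{l<m}b_{\omega_l\omega_{l+1}} .
\end{equation}
For large $n$ it follows that $|F(\Pi\omega)|\leq\eta M_m/2$ for all $m\leq n$. By (\ref{caught}), $\omega$ is not caught at any time $m\leq n$.

On the other hand, if $N$ is the number of active times $m<n$, then Lemma \ref{contract} gives
\[
M_n\leq C_0^{N}\prod_{l<n}3a_{\omega_l\omega_{l+1}}^s .
\]
Comparing with (\ref{lower}), we find that $C_0^N\geq c\exp(\xi^n(\omega)-\beta n/2)$. If $\xi^n(\omega)\geq\beta n$ and $n$ is large, then $N\geq c_2n$ for a constant $c_2>0$, and hence $\tau_j<n$ for $j=\lfloor c_2n/\ell\rfloor$. By (\ref{ld}) and (\ref{stopping}) we conclude that $\nu(\Omega_n)\leq Ce^{-cn}$.

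It is enough to consider small $\delta$. Take the largest $n$ with $\delta\leq(be^{-\beta})^n$. Then $n$ is comparable to $\log(1/\delta)$, so for a sufficiently small fixed $\gamma_1$ both $e^{-\beta n/2}$ and $e^{-cn}$ are at most $\delta^{\gamma_1}$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{annuli}}

Let $\epsilon$ and $\delta$ be small, and consider those $i$ for which $R_i$ meets $B(z,2\epsilon)$. The squared distance is smooth near the diagonal and $\rho$ is small. So there is $c_3\in(0,1)$, independent of $z$, $\epsilon$ and $i$, such that
\[
F=c_3\big(d(z,\cdot)^2-\epsilon^2\big)
\]
has $C^s$ norm at most $1$ on $V_i$.

Suppose first that $\epsilon\geq2\delta^{\gamma_1}/c_3$. Then $\delta\leq\epsilon/2$. Every $x\in J$ with $|d(x,z)-\epsilon|\leq\delta$ satisfies $|F(x)|\leq\delta$ and, by Lemma \ref{tangent},
\[
|dF|_J(x)\geq c_3\epsilon/2\geq\delta^{\gamma_1}.
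\]
Summing the estimate of Proposition \ref{sublevel} over $i$, we see that the annulus has measure at most $C\delta^{\gamma_1}$.

If instead $\epsilon<2\delta^{\gamma_1}/c_3$, then the annulus lies in $B(z,C\delta^{\gamma_1})$. By Lemma \ref{balls} its measure is at most $C\delta^{\gamma_0\gamma_1}$. \qed

\section{Escape rates for subshifts of finite type}

We now estimate survival probabilities for an arbitrary union of cylinders. The set $Q$ below goes back to O'Brien's work on extreme values \cite{OB}, and related estimates appear in \cite{Aba,FFT,HY}. The induction in the proof is of the type used for the Lov\'asz local lemma. We define $S_k(U)$ and $r_\nu(U)$ for $U\subset\Sigma$ as in the introduction.

\begin{prop}\label{symbolic}
Let $U$ be a union of cylinders of length $n\geq1$, and let $u=\nu(U)$. Let $L\geq2n$ be an integer with $C_1\theta^{L/2}\leq u\leq1/(24L)$, and put $Q=U\cap\sigma^{-1}S_L(U)$. Then, with an absolute constant $C$,
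\[
|\log\nu(S_k(U))+k\nu(Q)|\leq CLu(1+ku)\qquad(k\geq0).
\]
\end{prop}

\begin{proof}
Write $S_k=S_k(U)$ and $m_k=\nu(S_k)$. By invariance,
\begin{equation}\label{difference}
m_k-m_{k+1}=\nu(U\cap\sigma^{-1}S_k).
\end{equation}
The relative error in (\ref{mixing}) is at most $u$ whenever $j-l\geq L/2$.

We first show by induction that
\begin{equation}\label{apriori}
m_{k+1}\geq(1-4u)m_k .
\end{equation}
If $k<L$, then $m_k\geq1-Lu\geq\frac12$ and (\ref{difference}) is at most $u$, which suffices. If $k\geq L$, the inductive hypothesis gives $m_{k-L+1}\leq(1-4u)^{-L}m_k\leq2m_k$. Hence
\[
m_k-m_{k+1}\leq\nu(U\cap\sigma^{-L}S_{k-L+1})\leq2u\,m_{k-L+1}\leq4u\,m_k ,
\]
and (\ref{apriori}) follows.

Now let $k\geq3L$. By (\ref{apriori}) we have $m_k\leq m_{k-j}\leq(1+24Lu)m_k$ for $0\leq j\leq3L$. The set $U\cap\sigma^{-1}S_k$ is contained in $Y=Q\cap\sigma^{-2L}S_{k-2L+1}$. Since $Q$ is a union of cylinders of length $L+n$,
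\[
\nu(Y)=(1+O(u))\,\nu(Q)\,m_{k-2L+1}=\big(\nu(Q)+O(Lu^2)\big)m_k .
\]
A point of $Y$ which is not in $U\cap\sigma^{-1}S_k$ belongs to one of the sets
\[
U\cap\sigma^{-i}U\cap\sigma^{-3L}S_{k-3L+1},\qquad L<i<2L .
\]
By two applications of (\ref{mixing}), each of these has measure at most $4u^2m_{k-3L+1}\leq8u^2m_k$. Thus (\ref{difference}) gives
\[
\log(m_{k+1}/m_k)=-\nu(Q)+O(Lu^2)\qquad(k\geq3L).
\]
For $k<3L$, both $\log(m_{k+1}/m_k)$ and $\nu(Q)$ are $O(u)$. Summing over $k$ proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{uniform}}

We return to the original map $f$ and fix a Markov partition for it.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $n=\lceil A_0\log(1/\epsilon)\rceil$. Let $U^-$ be the union of the cylinders of length $n$ contained in $\Pi^{-1}B$, and let $U^+$ be the union of those that meet $\Pi^{-1}B$. Every $x\in\Pi(U^+\setminus U^-)$ satisfies $|d(x,z)-\epsilon|\leq C\theta^n$. If the constant $A_0$ is large and $\epsilon$ is small, Theorem \ref{annuli} and Lemma \ref{balls} give
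\[
\nu(U^+\setminus U^-)\leq C\theta^{\gamma n}\leq\mu(B)^2 .
\]
In particular $\frac12\mu(B)\leq\nu(U^\pm)\leq2\mu(B)$.

By Lemma \ref{balls} again, we can choose $A$, and then $\epsilon_0$, so that Proposition \ref{symbolic} applies to both $U^+$ and $U^-$ with $L=\lceil A\log(1/\epsilon)\rceil$. The corresponding sets $Q^\pm$ satisfy
\[
|\nu(Q^\pm)-q(B)|\leq(L+1)\,\nu(U^+\setminus U^-)\leq(L+1)\mu(B)^2 .
\]
Since $\nu(S_k(U^+))\leq\mu(S_k(B))\leq\nu(S_k(U^-))$, the first estimate of the theorem follows. Dividing by $k$ and letting $k\to\infty$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $B=B(z,\epsilon)$. Choose $\gamma>0$, smaller than the H\"older exponent of $\varphi$, such that $L\theta^K$ and $L\mu(B)$ are $O(\epsilon^\gamma)$ uniformly in $z$. By Lemma \ref{balls}, the points of $B$ that return to $B$ at some time $k$ with $K<k\leq L$ have measure $O(\epsilon^\gamma\mu(B))$. So Theorem \ref{uniform} gives
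\begin{equation}\label{short}
r_\mu(B)=\mu\Big(B\setminus\bigcup_{k=1}^Kf^{-k}B\Big)+O(\epsilon^\gamma\mu(B)).
\end{equation}
By the same lemma, $\sum_{k=\tau}^K\mu(B\cap f^{-k}B)\leq C\theta^\tau\mu(B)$. Hence
\[
r_\mu(B)/\mu(B)=1+O(\epsilon^\gamma+\theta^\tau).
\]
If $z$ is not periodic, then $\tau\to\infty$ as $\epsilon\to0$ by continuity of $f$. This proves (i).

Suppose now that $z$ has prime period $p$ and that $\epsilon$ is small. Let $x\in B\cap f^{-k}B$ with $1\leq k\leq K$. By (\ref{follow}) we have $d(f^k(z),z)\leq\sqrt\epsilon+\epsilon$, so $k=jp$ for some $j$. The orbit of $x$ stays within $\sqrt\epsilon$ of that of $z$ up to time $k$, so $x=h^j(f^k(x))\in h^jB$. Conversely, $h^jB\subset f^{-jp}B$.

By (F1) there is $j_0$, independent of $\epsilon$, such that $h^{j_0}B\subset B$. Thus $\bigcup_{1\leq j\leq K/p}h^jB=h\widehat B$ as soon as $K\geq pj_0$. Since $\widehat B=B\cup h\widehat B$, we obtain
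\[
B\setminus\bigcup_{k=1}^Kf^{-k}B=B\setminus h\widehat B=\widehat B\setminus h\widehat B .
\]
Finally, $h\widehat B\subset\widehat B\subset B(z,C\epsilon)$ and $\varphi^p(z)=\phi^p(z)-pP(\phi)$. So (F2) gives
\[
\mu(h\widehat B)=\big(e^{\phi^p(z)-pP(\phi)}+O(\epsilon^\gamma)\big)\mu(\widehat B).
\]
Substituting in (\ref{short}) and using $\mu(B)\leq\mu(\widehat B)$ proves (ii).
\end{proof}

\begin{remark}
Smoothness beyond $C^1$ was used only through Theorem \ref{annuli}. If $\dim\mathcal M=1$, an annulus consists of at most two intervals, and the conclusion of that theorem follows from Lemma \ref{balls}. So $C^1$ suffices in dimension one, and the examples of Theorem \ref{sharp} have the least possible dimension.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

The starting point is that adding finitely many preimages to a hole does not change its escape rate. Indeed $S_k(\bigcup_{i=0}^\ell\sigma^{-i}H)=S_{k+\ell}(H)$, so that
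\begin{equation}\label{same}
H\subset U\subset\bigcup_{i=0}^\ell\sigma^{-i}H\quad\Longrightarrow\quad r_\nu(U)=r_\nu(H).
\end{equation}
We construct repellers with a definite proportion of the mass of certain small discs extremely close to their boundary circles. A smooth change of coordinates then turns these discs into holes $U$ of the above form.

In this section $\Sigma$ is the full shift on $\{0,1\}$, $\nu$ is the $(\frac12,\frac12)$ Bernoulli measure, and $x|_n=x_0\cdots x_{n-1}$. Put $H_n=[0^{n+1}]$ and $K_n=[0^n1]$. For $n\geq1$, use ergodicity to fix $\ell_n$ so that
\[
E_n=\bigcup_{i=0}^{\ell_n}\sigma^{-i}H_n\quad\text{satisfies}\quad\nu(K_n\setminus E_n)\leq\nu(K_n)/n .
\]
The set $E_n$ is a union of cylinders of length $m_n=\ell_n+n+1$. Put $t_n=5^{-nm_n}$.

A \emph{model} consists of a continuous injection $\Pi:\Sigma\to\mathbb R^2$ and a $C^1$ map $f$, defined near $J=\Pi(\Sigma)$, which satisfies $f\circ\Pi=\Pi\circ\sigma$ and the expansion condition (1) in the definition of a repeller. We extend $f$ to $\mathbb R^2$ by a smooth cutoff. Every model is a repeller. Indeed, $\sigma$ is open, so the local inverses of $f$ at points of $J$ preserve $J$. In an adapted metric, $f$ therefore multiplies small distances to $J$ by at least a fixed factor greater than one, which gives condition (3). The measure of maximal entropy is $\mu=\Pi_*\nu$.

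\subsection{A criterion for failure}

\begin{lemma}\label{criterion}
Suppose that a model has the following properties.
\begin{enumerate}[(a)]
\item $\frac345^{-n}\leq|\Pi x|\leq\frac325^{-n}$ for all $n\geq0$ and $x\in K_n$.
\item $|\Pi x-\Pi y|\geq\frac145^{-m}$ whenever $x$ and $y$ first differ at the index $m$.
\item There is $c_0>0$ such that, for infinitely many $n$, we have $|\Pi x|\geq(1-t_n)5^{-n}$ on $K_n$ and
\[
\nu\{x\in K_n:|\Pi x|\leq(1+t_n)5^{-n}\}\geq c_0\,\nu(K_n).
\]
\end{enumerate}
Then there is a model for which $r_\mu(B(z,\epsilon))/\mu(B(z,\epsilon))$ has no limit, both at the fixed point $0$ and at a non-periodic point. It has the same smoothness, Lyapunov exponents and derivative at $0$ as the given model, and it is conformal if the given model is.
\end{lemma}

\begin{proof}
By (a), $\Pi(0^\infty)=0$. Let $A_n=K_n\cap E_n$. By (b), the distance from $\Pi(A_n)$ to the rest of $J$ is at least $5^{-m_n}$. By mollification we obtain smooth functions $g_n:\mathbb R^2\to[0,1]$, equal to $1$ near $\Pi(A_n)$ and supported within $\frac125^{-m_n}$ of it, such that $\|g_n\|_{C^j}\leq C(j)5^{jm_n}$ for all $j$. The series $\sum t_ng_n$ converges in every $C^j$. So for large $n_0$,
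\[
\Phi(v)=\Big(1-3\sum_{n\geq n_0}t_ng_n(v)\Big)v
\]
is a $C^\infty$ diffeomorphism of $\mathbb R^2$. It multiplies $\Pi(A_n)$ by $1-3t_n$ for $n\geq n_0$, and fixes the other points of $J$. Its derivative is a scalar at every point of $J$. Consider the model $\Pi'=\Phi\circ\Pi$, $f'=\Phi\circ f\circ\Phi^{-1}$.

Let $n$ be large and as in (c). By (a), the disc of radius $\frac125^{-n}$ about $0$ has preimage $H_n$ under $\Pi'$. Let $U_n$ be the preimage of the open disc of radius $(1-t_n)5^{-n}$. The points coded by $K_n\setminus A_n$ have not moved, so (a) and (c) give
\[
H_n\subset U_n\subset H_n\cup A_n\subset E_n .
\]
Since $(1-3t_n)(1+t_n)<1-t_n$, the set $U_n$ contains every $x\in A_n$ with $|\Pi x|\leq(1+t_n)5^{-n}$. Together with (\ref{same}), this shows that
\begin{equation}\label{jump}
r_\nu(U_n)=r_\nu(H_n),\qquad\nu(U_n)\geq(1+c_0-1/n)\,\nu(H_n).
\end{equation}
Apply Proposition \ref{symbolic} to $H_n$, with $L$ a large fixed multiple of $n$. The set $Q$ is contained in $[0^{n+1}1]$ and fills all of it but a proportion $O(L2^{-n})$. Hence $r_\nu(H_n)/\nu(H_n)\to\frac12$. By (\ref{jump}), the corresponding ratio for $U_n$ has upper limit at most $1/(2+2c_0)$. So there is no limit at $z=0$.

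To obtain a non-periodic point as well, let $e=(10,0)$. Define $\Psi$ to be the identity near $\Pi'[0]$ and $f'+e$ near $\Pi'[1]$. This local diffeomorphism is injective on $\Pi'(\Sigma)$, and hence on a neighbourhood of it. It is as smooth as $f'$, and is conformal on $\Pi'(\Sigma)$ if $f'$ is. Our final model is obtained by conjugating by $\Psi$, which changes nothing near $0$.

We have $\Psi\Pi'(1x)=\Pi'(x)+e$. So the discs of the same two radii about the non-periodic point $e=\Psi\Pi'(10^\infty)$ have preimages
\[
H_n'=[10^{n+1}]\quad\text{and}\quad U_n'=[1]\cap\sigma^{-1}U_n .
\]
A sequence in $U_n'$ begins with $1$ and has a block $0^{n+1}$ starting at an index at most $\ell_n+1$. Looking at the last $1$ before this block, we see that $U_n'\subset\bigcup_{i=0}^{\ell_n}\sigma^{-i}H_n'$. Thus (\ref{jump}) holds for $H_n'$ and $U_n'$. The word $10^{n+1}$ does not overlap itself, so Proposition \ref{symbolic} gives $r_\nu(H_n')/\nu(H_n')\to1$. Hence there is no limit at $z=e$ either.
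\end{proof}

It remains to construct models that satisfy (a)--(c), have $df_0=5\,\mathrm{Id}$, and have the required smoothness and exponents.

\subsection{The case $\kappa>1$}
Let $X(x)=\sum_{n\geq0}x_n5^{-n}$ and $T_i(t)=i+t/5$, so that $X(ix)=T_i(X(x))$. Let $a_0=5^{-1}$ and $a_1=5^{1-2\kappa}$. For a word $w$ of length $n$ write $T_w=T_{w_0}\circ\dots\circ T_{w_{n-1}}$ and $a_w=a_{w_0}\cdots a_{w_{n-1}}$. With $I=[-\frac14,\frac32]$, the intervals $T_w(I)$ with $|w|=n$ are disjoint subsets of $I$. Choose a smooth function $F:\mathbb R\to[0,2]$, supported in $T_1(I)$, such that
\[
F(t)=\sqrt{4-t^2}\qquad(1\leq t\leq\tfrac54).
\]

Call a word $w$ \emph{good} if it begins with $1$ and $\log_5a_w\leq-\kappa|w|+A|w|^{2/3}$. The mean of $\log_5a_{x_0}$ is $-\kappa$. By the law of the iterated logarithm, we can fix $A$ so large that
\[
G=\{x\in[1]:x|_n\text{ is good for all }n\geq1\}
\]
has positive measure. Let $\psi(w)=0$ if some suffix of $w$, possibly $w$ itself, is good. Let $\psi(w)=1$ otherwise, and in particular for the empty word. Then $\psi(0w)=\psi(w)$ always, and $\psi(1w)=\psi(w)$ unless $1w$ is good. Define
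\[
W(x)=\sum_{n\geq0}\psi(x|_n)\,a_{x|_n}\,F(X(\sigma^nx)).
\]
This is a continuous function with $0\leq W\leq\frac52$. Separating the term $n=0$, we find that
\[
W(0x)=\tfrac15W(x),\qquad W(1x)=a_1W(x)+g(X(x)),
\]
where
\[
g=F\circ T_1-\sum_{n\geq0}\ \sum_{|w|=n}\big(\psi(w)-\psi(1w)\big)\,a_{1w}\,F\circ T_w^{-1}.
\]
The terms of the inner sum have disjoint supports, and they vanish unless $1w$ is good. So the $C^s$ norm of the inner sum is at most
\[
C(s)\,5^{(s-\kappa)n+A(n+1)^{2/3}} .
\]
This is immediate for integer $s$, and follows for other $s$ by interpolation. Hence $g$ is $C^s$ for every $s<\kappa$.

The map $x\mapsto(X(x),W(x))$ therefore conjugates $\sigma$ to a map which is $C^s$ for all $s<\kappa$, with inverse branches
\[
(t,y)\mapsto(t/5,\ y/5),\qquad(t,y)\mapsto(1+t/5,\ a_1y+g(t))\qquad(t\in I).
\]
Their derivatives are triangular, with diagonal entries $\frac15$ and $a_i\leq\frac15$. Products of $n$ such derivatives have norm $O(n5^{-n})$, so the map is expanding. The Lyapunov exponents are given by the diagonal entries, and are $\log5$ and $\kappa\log5$.

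Rescale by putting $\Pi=\frac12(X,W)$. Property (b) holds already for the first coordinate. On $[1]$ we have $W\geq F(X)=\sqrt{4-X^2}$, with equality on $G$. Thus $1\leq|\Pi|\leq\frac32$ on $[1]$, and $|\Pi|=1$ on $G$. Since $\Pi(0^nx)=5^{-n}\Pi(x)$, properties (a) and (c) follow, with $c_0=2\nu(G)$. Lemma \ref{criterion} completes this case.

\subsection{The conformal case}
Identify $\mathbb R^2$ with $\mathbb C$. Given a real function $\alpha$ on finite words, put
\[
D(w)=5^{-|w|}e^{\mathrm i\alpha(w)},\qquad\Pi(x)=\sum_{n\geq0}x_nD(x|_n).
\]
Properties (a) and (b) hold for every choice of $\alpha$, by summing geometric series. We choose $\alpha$ so as to bend certain cylinders $K_n$ onto circles. The bending is spread over many iterates, as in the usual construction of small coboundaries on a tower.

Let $\vartheta_k=2\arcsin(5^{-k-1}/2)$. For a finite or infinite word $v$ put
\[
\Theta(v)=\frac\pi2+\sum_{k<|v|}v_k\vartheta_k+\frac{\vartheta_{|v|}}2\in[0,2],
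\]
where $\vartheta_\infty=0$. Since $e^{\mathrm i(t+\vartheta_k)}-e^{\mathrm it}=5^{-k-1}e^{\mathrm i(t+\vartheta_k/2+\pi/2)}$, telescoping gives
\begin{equation}\label{chords}
1+\sum_{k<m}y_k5^{-k-1}e^{\mathrm i\Theta(y|_k)}=\exp\Big(\mathrm i\sum_{k<m}y_k\vartheta_k\Big)\qquad(y\in\Sigma,\ m\geq0).
\end{equation}

Choose positive integers $N_j$ with $N_{j+1}>2N_j$ and $5^{-N_{j+1}}\leq t_{2N_j}5^{-2N_j}$. For a finite or infinite word $w$, let $\Theta_j(w)=\Theta(v)$ if $w=0^{N_j}1v$, and let $\Theta_j(w)=0$ if $w$ is not of this form. With the weights $c_j(l)=\max(0,1-|l-N_j|/N_j)$, define for finite words
\[
\alpha(w)=\sum_{j\geq1}\sum_{l\geq1}c_j(l)\,\Theta_j(\sigma^lw).
\]
Here $\sigma^lw$ is the empty word if $l\geq|w|$, and only finitely many terms are non-zero.

We first check that $\Pi$ gives a conformal model. For non-empty $w$ we have $\alpha(w)-\alpha(\sigma w)=\Gamma(w)$, where
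\[
\Gamma(w)=\sum_{j\geq1}\sum_{l=1}^{2N_j}\big(c_j(l)-c_j(l-1)\big)\Theta_j(\sigma^lw).
\]
Distinct occurrences of $0^{N_j}1$ start more than $N_j$ places apart. So the inner sum has at most two non-zero terms, and is bounded by $4/N_j$ in absolute value. The series for $\Gamma$ therefore converges uniformly on all finite and infinite words. For each term, the maximal oscillation over words with a common prefix of length $m$ tends to $0$ as $m\to\infty$. Hence the same is true of $\Gamma$.

Now $D(\sigma w)=5e^{-\mathrm i\Gamma(w)}D(w)$. If $x$ and $y$ first differ at the index $m\geq1$, it follows that
\begin{align*}
\Pi(\sigma x)-\Pi(\sigma y)
&=5\sum_{n\geq m}\Big(x_ne^{-\mathrm i\Gamma(x|_n)}D(x|_n)-y_ne^{-\mathrm i\Gamma(y|_n)}D(y|_n)\Big)\\
&=5e^{-\mathrm i\Gamma(x)}(\Pi x-\Pi y)+o(5^{-m}),
\end{align*}
uniformly as $m\to\infty$. By (b), the error is $o(|\Pi x-\Pi y|)$. Whitney's extension theorem \cite{Whi} states that a map on a compact set which has a uniform first order expansion, with continuous linear part, extends to a $C^1$ map having that linear part as its derivative. Thus $\Pi\circ\sigma\circ\Pi^{-1}$ extends to a $C^1$ map $f$ whose derivative at $\Pi x$ is multiplication by $5e^{-\mathrm i\Gamma(x)}$. This is a conformal model, and $df_0=5\,\mathrm{Id}$ because $\Gamma(0^\infty)=0$.

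Finally we verify (c) for $n=2N_j$. Clearly $\alpha(0^n)=0$. Let $w=0^n1v$ have length at most $N_{j+1}$, and consider the terms of $\alpha(w)$ with outer index $j'$.
\begin{itemize}
\item If $j'>j$ they vanish, because $w$ is too short.
\item If $j'<j$ they vanish, because $w$ has no $1$ among its first $3N_{j'}$ symbols.
\item If $j'=j$, only $l=N_j$ contributes, and it has weight $1$.
\end{itemize}
Hence $\alpha(w)=\Theta(v)$. By (\ref{chords}), for each $x\in K_n$ the partial sum $\sum_{m\leq N_{j+1}}x_mD(x|_m)$ has modulus exactly $5^{-n}$. The remaining terms have total modulus at most $5^{-N_{j+1}}\leq t_n5^{-n}$. So (c) holds with $c_0=1$, and Lemma \ref{criterion} completes the proof of Theorem \ref{sharp}. \qed

\end{document}
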